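\documentclass[reprint,amsmath,amssymb,amsfonts,aps,pra]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{bm,braket,hyperref}
\renewcommand{\vec}{\bm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bigO}{\mathcal{O}}

\begin{document}
\title{Complex Weights and Optimal Resources for SWAP Test Quantum Neural Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum neural network built from generalized SWAP tests combines $N$ product modules, each comparing $k$ copies of the input with weight states. Nagies \emph{et al.} proved that $k=1$ fails on the parity check in dimension $d>2$, and found numerically that $k\geq\lceil d/2\rceil$ succeeds up to $d=10$. We analyze this task in every dimension. If the weight states carry complex phases, the same circuit solves it exactly with $k=\lceil d/2\rceil$ and only $N=k+1$ modules. This width is optimal within a factor of two, whereas real weights require $N\geq 2^d/3^k$. The value of $k$ is optimal as well: for $2k<d$, every network misclassifies a fraction of at least $(\frac12-o(1))(1-\sqrt{2k/d})^2$ of the inputs. We further obtain the exact optimal margin on the hypercube for all $d$ and $k$. It implies that the smallest number of measurement shots, over all widths, weights and $k$, is $\Theta(4^d)$. Entangling the input and weight registers lowers this number to $\bigO(d^2)$, which proves an exponential advantage for a recently proposed extension of the architecture.
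\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Quantum neural networks (QNNs) that imitate classical architectures offer a way to carry the theory of classical networks over to quantum circuits. One such family rests on the SWAP test \cite{buhrman}. With amplitude-encoded inputs and weights, a SWAP test acts as a perceptron with quadratic activation, and a weighted sum of these tests is a two-layer network \cite{pastorello}.

The standard obstacle for such networks is parity \cite{minsky}. Mingard \emph{et al.}~\cite{mingard} showed that a QNN acting on one amplitude-encoded copy cannot express parity on three or more bits. Nagies, Tolotti, Pastorello and Blanzieri \cite{nagies} proved the corresponding statement for SWAP test networks and the continuous parity check $\mathrm{sgn}(x_1\cdots x_d)$. Their remedy is a product module, in which $k$ SWAP tests share an ancilla. Using real weights and up to $N=1000$ modules, they reached high accuracy for $d\leq10$ once $k\geq\lceil d/2\rceil$. Tolotti, Nagies and Blanzieri \cite{tolotti} subsequently studied shot noise. They entangled the input and weight registers and saved up to two orders of magnitude in shots on numerical benchmarks. These works leave open how the width, the attainable accuracy and the number of shots scale with $d$.

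This work answers these questions analytically. We show that complex weight states, which need no additional qubits or Fredkin gates, let $k+1$ modules compute any product of $2k$ real affine functions. The parity check is then solved exactly with $k=\lceil d/2\rceil$, for instance by six modules when $d=10$. At this $k$ the minimal width is $\Theta(d)$ for complex weights and $2^{\Theta(d)}$ for real weights. We also turn the impossibility result of Ref.~\cite{nagies} into an explicit bound on the accuracy, valid for every $k<d/2$ on the data distribution used there. Finally, we determine the optimal margin and prove an exponential gap in shots between the original and the entangled modules.

Advantages of complex over real parameters are known for other models, including Born machines \cite{glasser} and squared probabilistic circuits \cite{loconte}. Our width bounds use tools from algebraic complexity: Ben-Or's interpolation trick and the method of partial derivatives \cite{nisan}, its extension to multiples of a monomial \cite{forbes}, and the elimination of product terms modulo an ideal \cite{kayal,saxena}. The accuracy bound builds on Kane's restriction of polynomials to random circles \cite{kane}. The margin calculation uses Banach's theorem on symmetric multilinear forms \cite{banach}, and in one special case reduces to the permanent inequality of Carlen, Lieb and Loss \cite{carlen}.

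Section~\ref{sec:background} introduces complex weights. Section~\ref{sec:parity} constructs networks for the parity check and bounds their size from below. Section~\ref{sec:shots} treats the measurement cost, and Sec.~\ref{sec:conclusion} concludes. The longer derivations are in the appendices.

\section{Constructing product layers with complex weights}\label{sec:background}

We first recall the architecture of Ref.~\cite{nagies}. We then derive the identity behind our main construction and use it to relate the QNN to a classical network.

\subsection{Product modules}

An input $\vec x\in\mathbb R^d$ is extended by the dummy feature $x_0=1$. With $n=d+1$, its amplitude encoding is
\begin{equation}\label{eq:encoding}
\ket{\vec x}=\frac1{\sqrt q}\sum_{a=0}^d x_a\ket a,\qquad q=\sum_{a=0}^d x_a^2 .
\end{equation}
Product module $i$ consists of $k\geq1$ factor modules, which compare $\ket{\vec x}$ with weight states $\ket{\vec w_{ij}}\in\mathbb C^n$. Its ancilla returns $0$ with probability $(1+M_i)/2$, and the network output is
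\begin{equation}\label{eq:network}
f(\vec x)=\sum_{i=1}^N c_iM_i(\vec x)+b,\quad
M_i=\prod_{j=1}^k|\braket{\vec x|\vec w_{ij}}|^2 ,
\end{equation}
with real $c_i$ and $b$. The predicted label is $+1$ if $f>0$ and $-1$ otherwise. We call $N$ the width. The amplitude-encoded weights of Ref.~\cite{nagies} are real, but Eq.~\eqref{eq:network} describes the circuit for complex weights too.

Let $\ell_{ij}=\sum_a w_{ij,a}x_a$. Clearing the denominator gives
\begin{equation}\label{eq:F}
F=q^kf=\sum_{i=1}^N c_i\prod_{j=1}^k\ell_{ij}\bar\ell_{ij}+b\,q^k ,
\end{equation}
where the bar conjugates coefficients. In algebraic arguments we treat $x_0$ as a variable, so that $F$ is a real homogeneous polynomial of degree $2k$. The norms of the weights can be absorbed into the $c_i$.

\subsection{Extracting products with a phase}

For real linear forms $u$ and $v$ we have
$|u+e^{\ii\theta}v|^2=u^2+v^2+uv\,(e^{\ii\theta}+e^{-\ii\theta})$.
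A product of $k$ such factors is an even trigonometric polynomial in $\theta$ of degree at most $k$. Its coefficients at the frequencies $\pm k$ both equal $\prod_ju_jv_j$. Multiplying by $(-1)^m$ and averaging over the angles $\theta_m=\pi m/k$, $m=0,\dots,2k-1$, retains exactly these two coefficients. Since $\theta_m$ and $\theta_{2k-m}$ contribute equally,
\begin{equation}\label{eq:phase}
\prod_{j=1}^k u_jv_j=\frac1{2k}\sum_{m=0}^k(-1)^m\kappa_m\prod_{j=1}^k|u_j+e^{\ii\theta_m}v_j|^2 ,
\end{equation}
where $\kappa_0=\kappa_k=\frac12$ and $\kappa_m=1$ otherwise. Each nonzero summand corresponds to one product module.

The analogous construction with real weights applies $4uv=(u+v)^2-(u-v)^2$ to each pair and produces $2^k$ modules. Section~\ref{subsec:real} shows that exponential growth cannot be avoided.

\subsection{Correspondence with sigma-pi-sigma networks}

A classical sigma-pi-sigma network of order $2k$ is a sum of products of $2k$ real affine functions. Reference~\cite{nagies} notes a structural similarity between these networks and Eq.~\eqref{eq:network}. With complex weights this becomes an equivalence: \emph{up to the positive factor $q^k$, sigma-pi-sigma networks of order $2k$ and QNNs with $k$ factor modules and $b=0$ simulate each other exactly, at the cost of a factor $k+1$ in width.}

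One direction is Eq.~\eqref{eq:phase}. For the other, write $\ell_j=u_j+\ii v_j$ and $H(s)=\prod_j(u_j^2-sv_j^2)$, so that $\prod_j|\ell_j|^2=H(-1)$. As $H$ has degree at most $k$, this value is a fixed real linear combination of $H(m^2)=\prod_j(u_j-mv_j)(u_j+mv_j)$, $m=0,\dots,k$.

\section{Assessing expressivity on the parity check}\label{sec:parity}

Let $\chi(\vec x)=\mathrm{sgn}(x_1\cdots x_d)$. We say that a network \emph{solves} the parity check if $\chi f>0$ at every $\vec x\in[-1,1]^d$ with nonzero entries. Section~\ref{subsec:construction} gives explicit solutions. Section~\ref{subsec:accuracy} shows that their $k$ cannot be lowered, and Secs.~\ref{subsec:real} and \ref{subsec:complex} bound the width for real and complex weights.

\subsection{Solving the parity check in every dimension}\label{subsec:construction}

Set $k=\lceil d/2\rceil$. Split the indices $1,\dots,d$, together with $0$ if $d$ is odd, into $k$ pairs $(a_j,a_j')$. For $m=0,\dots,k$ choose
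\begin{equation}\label{eq:narrow}
\ket{\vec w_{mj}}=\frac{\ket{a_j}+e^{\ii\theta_m}\ket{a_j'}}{\sqrt2},\quad
c_m=\frac{(-1)^m\kappa_m2^{k-1}}{k},
\end{equation}
and $b=0$. Equation~\eqref{eq:phase} gives $f=x_1\cdots x_d/q^k$. Thus \emph{$k+1$ modules with $k=\lceil d/2\rceil$ solve the parity check}, even on all of $\mathbb R^d$. If paired features are stored at addresses that differ only in the last bit, every weight state is a product state of its qubits.

For $d=3$ and $d=4$, two modules suffice. Let $y_1,\dots,y_4$ be the four paired features and $Q=\sum_ay_a^2$. Define
\begin{align}
T_\pm&=|y_1+y_2+\ii(y_3\pm y_4)|^2\,|y_1-y_2+\ii(y_3\mp y_4)|^2\nonumber\\
&=Q^2-4(y_1y_2\pm y_3y_4)^2 .\label{eq:desmic}
\end{align}
Then $T_--T_+=16\,y_1y_2y_3y_4$, which is a complex form of the classical identity for desmic tetrahedra \cite{hudson}. This halves the four modules used for $d=3$ in the hardware demonstration of Ref.~\cite{nagies}.

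\subsection{Limited accuracy with fewer factor modules}\label{subsec:accuracy}

Suppose that a network solves the parity check. Then $F$ changes sign across an open piece of each hyperplane $x_a=0$, $a\geq1$. It therefore vanishes on these hyperplanes, and
\begin{equation}\label{eq:divisible}
F=x_1\cdots x_d\,G
\end{equation}
with a nonzero form $G$ of degree $2k-d$. In particular $2k\geq d$, in line with the classical degree bound for parity \cite{minsky}.

This alone does not explain the threshold in the accuracies reported in Ref.~\cite{nagies}. On the vertices $\{\pm1\}^d$, polynomials of degree $\bigO(\sqrt d)$ already classify $99\%$ of the inputs correctly \cite{aspnes}. The data of Ref.~\cite{nagies}, however, are uniform on the solid cube $[-1,1]^d$, and this task is much harder. \emph{If $2k<d$, the probability $\varepsilon$ of misclassifying a uniform point of $[-1,1]^d$ satisfies}
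\begin{equation}\label{eq:accuracy}
\varepsilon\geq\frac{\big(1-\sqrt{2k/d}\,\big)^2}{2\big(1+1/\sqrt{2kd}\,\big)}
\end{equation}
\emph{for every width and all real or complex weights.} The derivation is in Appendix~\ref{app:accuracy}.

Hence the accuracy is at most $\frac12+\bigO(\sqrt{k/d})$, and an accuracy tending to one requires $k\geq(1-o(1))\,d/2$. The derivation uses only $\deg F\leq2k$. Equation~\eqref{eq:accuracy} therefore holds for any classifier that thresholds an expectation value in the state $\ket{\vec x}^{\otimes k}$. This includes the entangled modules of Ref.~\cite{tolotti} with the encoding of Eq.~\eqref{eq:encoding}.

\subsection{Limited expressivity of real weights}\label{subsec:real}

\subsubsection{Exponential width}

\emph{Every network with real weights that solves the parity check satisfies}
\begin{equation}\label{eq:real}
N\geq\frac{(1+t)^d}{(1+t+t^2)^k}\quad\text{for all }t>0 .
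\end{equation}

To show this, let $D_r(P)$ be the dimension of the span of the partial derivatives of order $r$ of a polynomial $P$. This quantity is subadditive in $P$. With real weights, a module contributes a multiple of $T=\prod_j\ell_j^2$ to $F$. Every derivative of $T$ of order $r$ is a linear combination of the products $\prod_j\ell_j^{2-e_j}$ with $e_j\in\{0,1,2\}$ and $\sum_je_j=r$. Any linear combination $P$ of $N$ such terms therefore obeys
\begin{equation}
\sum_rD_r(P)\,t^r\leq N(1+t+t^2)^k .
\end{equation}
It remains to find such a $P$ with $D_r(P)\geq\binom dr$ for $0\leq r\leq d$. For a set $A$ of variables, we write $x_A$ for their product and $\partial_A$ for the corresponding mixed derivative.

If $b=0$, take $P=F$. By Eq.~\eqref{eq:divisible}, its lexicographically leading monomial $\mu$ is divisible by $x_1\cdots x_d$. For $A\subseteq\{1,\dots,d\}$, the leading monomial of $\partial_AF$ is $\mu/x_A$. These monomials are distinct, so the derivatives are linearly independent and $D_r(P)\geq\binom dr$.

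If $b\neq0$, set $x_1=0$ in Eq.~\eqref{eq:F}. The left side vanishes. Hence $P=\tilde q^{\,k}$ is a linear combination of $N$ terms of the above type, where $\tilde q$ is the sum of the squares of the $d$ remaining variables. For $|A|=r\leq k$, the derivative $\partial_AP$ is a nonzero multiple of $x_A\tilde q^{\,k-r}$, so $D_r(P)\geq\binom dr$. For $k<r\leq d$ we use $D_r(P)=D_{2k-r}(P)$, which holds because both equal the rank of the matrix $(\partial^{\alpha+\beta}P)_{|\alpha|=r,\,|\beta|=2k-r}$. Since $d-r\leq2k-r<r$, we get $D_r(P)\geq\binom d{2k-r}\geq\binom dr$. This proves Eq.~\eqref{eq:real}.

At $t=1$ the bound reads $N\geq2^d/3^k$. For $k=\lceil d/2\rceil$, the minimal real width thus lies between $\frac12(4/3)^k$ and $2^k$, while $k+1$ complex modules suffice.

The obstruction persists until $k$ is almost doubled. Let $k\leq(1-\eta)d$ with $0<\eta<1$. Using $\ln(1+t+t^2)\leq\ln(1+t)+t^2/(1+t)$ and $\ln(1+t)\geq t/(1+t)$, and setting $t=\eta/2$, we find
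\begin{equation}\label{eq:eta}
\ln N\geq d\,\frac{\eta t-(1-\eta)t^2}{1+t}\geq\frac{\eta^2d}{4}.
\end{equation}

\subsubsection{Trading width for factor modules}

Some restriction on $k$ is needed for an exponential bound: \emph{real weights solve the parity check with $k=d^2$ and $N=2d(d+1)+1$.} Let $s(z)$ be the Taylor polynomial of $\sqrt{1+z}$ of degree $d$, and put
\begin{equation}
p_\tau(z)=s(\tau z)+\tau^{d+1}\prod_{j=1}^d(z-j).
\end{equation}
Then $p_\tau(z)^2\equiv1+\tau z$ modulo $\tau^{d+1}$. The polynomial $R_\tau=\prod_{a=1}^dp_\tau(x_a)^2$ has degree $2d(d+1)$ in $\tau$, and its coefficient of $\tau^d$ is $x_1\cdots x_d$. By interpolation, this coefficient is a linear combination of the $R_\tau$ at any $2d(d+1)+1$ distinct values of $\tau$.

As $\tau\to\infty$, the coefficients of $p_\tau/\tau^{d+1}$ tend to those of $\prod_j(z-j)$, so $p_\tau$ has $d$ real roots for all large $\tau$. For such $\tau$, $R_\tau$ is the square of a product of $d^2$ real affine functions and corresponds to one real module. The original architecture therefore has exact solutions of polynomial size, although by Eq.~\eqref{eq:eta} only with $k\geq(1-o(1))d$.

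\subsection{Minimal width with complex weights}\label{subsec:complex}

\emph{For $d\geq3$ and $k=\lceil d/2\rceil$, the minimal width of a network with complex weights that solves the parity check satisfies}
\begin{equation}\label{eq:complex}
\frac k2+1\leq N_{\min}\leq k+1 .
\end{equation}
The upper bound is Eq.~\eqref{eq:narrow}, and the lower bound is derived in Appendix~\ref{app:complex}. It exploits the fact that the linear factors of a module come in conjugate pairs, while those of $F$ are real and independent. Together with Eq.~\eqref{eq:desmic}, it gives $N_{\min}=2$ for $d=3,4$.

\section{Measurement cost on quantum hardware}\label{sec:shots}

On a device, the $M_i$ are estimated from finitely many shots. We study this cost on the vertices $\{\pm1\}^d$, which are the inputs farthest from the decision boundary. In this section $\E$ is the uniform average over the vertices, and $\|\vec c\|_1=\sum_i|c_i|>0$.

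\subsection{Optimal margin}

The margin of a network is
\begin{equation}
\gamma(f)=\min_{\vec x\in\{\pm1\}^d}\frac{\chi(\vec x)f(\vec x)}{\|\vec c\|_1}.
\end{equation}
Write $[t^r]$ for the coefficient of $t^r$ in a power series. \emph{For $2k\geq d$, the largest margin over all widths and all real or complex weights is exactly}
\begin{equation}\label{eq:margin}
\gamma_{d,k}=\frac{(2k)!}{n^k}\max_{0\leq s\leq1}\,[t^{2k}]\,e^{t\sqrt{1-s}}\sinh^d\!\big(t\sqrt{s/d}\,\big).
\end{equation}
\emph{It is attained by $2^d$ real modules with $|c_i|=2^{-d}$, and this network also solves the continuous parity check.} For odd $d$ the maximum evaluates to
\begin{equation}\label{eq:odd}
\gamma_{d,k}=2^{-n}\sum_{j=0}^n(-1)^j\binom nj\Big(1-\frac{2j}n\Big)^{2k}.
\end{equation}
This is the probability that a simple random walk on the $n$-dimensional hypercube is at the antipode of its starting point after $2k$ steps. For example, $\gamma_{3,2}=3/32$. No choice of $k$ removes the exponential decay, because
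\begin{equation}\label{eq:sup}
2^{-d}\leq\sup_k\gamma_{d,k}\leq2^{1-d},
\end{equation}
with equality on the left for odd $d$.

These statements are derived in Appendix~\ref{app:margin}. The upper bound is obtained there in the stronger form
\begin{equation}\label{eq:correlation}
\E[\chi f]\leq\gamma_{d,k}\|\vec c\|_1 ,
\end{equation}
which also holds for $2k<d$, where $\gamma_{d,k}=0$.

The narrow network of Eq.~\eqref{eq:narrow} has the smaller margin $2(2n)^{-k}=d^{-(1+o(1))d/2}$. This loss is forced by its width. In Appendix~\ref{app:tradeoff} we show that every network satisfies
\begin{equation}\label{eq:tradeoff}
\gamma(f)\leq\frac12\Big(\frac{4\ln(3N)}{n}\Big)^k .
\end{equation}
Among networks of polynomial width, the margin of Eq.~\eqref{eq:narrow} is thus optimal to leading order in the exponent.

\subsection{Number of shots}

Module $i$ is run $S_i\geq1$ times, with the $S_i$ fixed in advance and $S=\sum_iS_i$. Replacing each $M_i$ by the mean of its $\pm1$ outcomes gives an unbiased estimate of $f$ with variance
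\begin{equation}
\sigma(\vec x)^2=\sum_i\frac{c_i^2}{S_i}\big(1-M_i(\vec x)^2\big).
\end{equation}
We say that the labels are \emph{resolved} if $\chi f\geq\sigma$ at every vertex, that is, if the signal is at least one standard deviation. \emph{For $2k\geq d$, the least number of shots with which some network resolves the labels satisfies}
\begin{equation}\label{eq:shots}
\Big(\frac d{d+1}\Big)^2\gamma_{d,k}^{-2}\leq S_{\min}\leq\gamma_{d,k}^{-2}+2^d .
\end{equation}

For the upper bound, run each module of the optimal network $\lceil2^{-d}\gamma_{d,k}^{-2}\rceil$ times, so that $\sigma\leq\gamma_{d,k}$. For the lower bound, let $\sigma_0^2=\sum_ic_i^2/S_i$. Then $\sigma\leq\sigma_0$, and $\sigma_0\geq\|\vec c\|_1/\sqrt S$ by the Cauchy--Schwarz inequality. The average of $\ket{\vec x}\!\bra{\vec x}$ is maximally mixed, so $\E M_i^2\leq\E|\braket{\vec x|\vec w_{i1}}|^2=1/n$. Equation~\eqref{eq:correlation} now gives
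\begin{equation}
\gamma_{d,k}\|\vec c\|_1\geq\E\sigma\geq\frac{\E\sigma^2}{\sigma_0}\geq\frac dn\,\sigma_0\geq\frac dn\frac{\|\vec c\|_1}{\sqrt S}.
\end{equation}
This proves Eq.~\eqref{eq:shots} and excludes $2k<d$. By Eq.~\eqref{eq:sup}, the optimum over all $k$ is $\Theta(4^d)$ shots, and it is $(1+o(1))4^d$ for odd $d$.

\subsection{Exponential advantage of entangled SWAP tests}

In the modules of Ref.~\cite{tolotti}, a unitary couples each pair of input and weight registers before the SWAP test. The module output is then the product of the SWAP expectation values of the $k$ pairs. \emph{With suitable coupling unitaries, $N=n$ and $k=dn^2/2$, the labels are resolved with $3n^2$ shots.} We allow an arbitrary coupling here, and do not claim that the particular ansatz trained in Ref.~\cite{tolotti} contains it.

Complete $\ket{\vec w}$ to an orthonormal basis by vectors $\ket{e_a}$, $a\geq1$. Choose a unitary that maps $\ket{\vec w}\ket{\vec w}$ to $\ket0\ket1$ and $\ket{e_a}\ket{\vec w}$ to $\ket a\ket a$. Applied to $\ket{\vec x}\ket{\vec w}$, it produces a state with SWAP expectation value $1-|\braket{\vec x|\vec w}|^2$.

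For each $r\in\{-d,-d+2,\dots,d\}$ take one module whose weights all equal $\vec w_r\propto(-r,1,\dots,1)$, with $c_r=(-1)^{(d-r)/2}$, and set $b=0$. At a vertex with $x_1+\dots+x_d=r+2j$,
\begin{equation}
M_r=\Big(1-\frac{4j^2}{n(d+r^2)}\Big)^k .
\end{equation}
If $j=0$, then $M_r=1$ and $c_r=\chi$. Otherwise $0\leq M_r\leq e^{-2j^2}$, because $d+r^2\leq dn$. Hence $\chi f\geq1-2\sum_{j\geq1}e^{-2j^2}>2/3$. With $3n$ shots per module, $\sigma^2\leq1/3<(2/3)^2$, as required. In total, $\bigO(d^5)$ copies of the input are consumed.

\section{Conclusions}\label{sec:conclusion}

We have shown that the generalized SWAP test network solves the parity check exactly in every dimension with $\lceil d/2\rceil$ factor modules. With complex weights a linear number of product modules is necessary and sufficient, while real weights need exponentially many. Reducing $k$ by a fixed fraction forces a constant error rate, at any width.

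A small network is not necessarily cheap to measure. With the linear readout and unentangled registers, every choice of parameters needs $\Omega(4^d)$ shots, and narrow networks have still smaller margins than the optimal one. Coupling the registers removes the exponential cost on the vertices.

Several questions remain. Our width bounds concern exact solutions with unentangled registers. They leave a factor of two for complex weights, and a base between $4/3$ and $2$ for real weights. We do not know whether the separation survives when a constant error rate is tolerated. All networks here are constructed by hand, and whether gradient-based training finds them is open.

\appendix

\section{Derivation of Eq.~\eqref{eq:accuracy}}\label{app:accuracy}

We follow the input along a random closed curve. The true label changes $d$ times per half turn, while the predicted label changes at most $2k$ times on average. A test function then converts this deficit into an error probability.

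Let $(A_a,B_a)$, $a=1,\dots,d$, be the first two coordinates of independent uniform points on the unit sphere in $\mathbb R^3$, and set
\begin{equation}
x_a(t)=A_a\cos t+B_a\sin t .
\end{equation}
The process $\vec x(t)$ is stationary. By Archimedes' theorem, $\vec x(t)$ is uniform on $[-1,1]^d$ for each $t$. Let $h(t)=\chi(\vec x(t))$, and let $g(t)$ be the predicted label.

Along the curve, $F$ is a trigonometric polynomial of degree at most $2k$. Either it vanishes identically, in which case $g$ is constant, or it has at most $4k$ zeros per period. We ignore the values of $g$ at isolated points. By stationarity, the number $J$ of jumps of $g$ in $(0,\pi)$ has mean at most $2k$. The function $h$ almost surely jumps exactly $d$ times in $(0,\pi)$, at independent uniform positions.

Rescale $[0,\pi]$ to $[0,\Gamma]$, where $\Gamma$ is independent of the curve and gamma distributed with shape $d+1$ and unit scale. The $d+1$ intervals on which $h$ is constant then have independent exponential lengths $E_1,\dots,E_{d+1}$ of mean one. Let $h_j$ be the value of $h$ on interval $j$. The total length $L$ of the set where $g\neq h$ has mean $(d+1)\varepsilon$. At each endpoint, $g\neq h$ holds with probability $\varepsilon$.

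The test function comes from a path reflected at two barriers, a device familiar from the theory of truncated variation \cite{lochowski}. Fix $\lambda>0$ and put $\rho=1/(1+2\lambda)$. Let $m_0$ be independent of everything else, with density $\rho$ on $(-\lambda,\lambda)$ and an atom of mass $\rho$ at $\lambda$. Define
\begin{equation}
m_j=\min(\lambda,\,E_j-m_{j-1}),\qquad j=1,\dots,d+1 .
\end{equation}
Then $|m_j|\leq\lambda$ and $0\leq m_{j-1}+m_j\leq E_j$. If $m_{j-1}$ has the law of $m_0$, the density of $m_j$ at $y\in(-\lambda,\lambda)$ is
\begin{equation}
\int_{-y}^{\lambda}\rho\,e^{-(y+m)}\,dm+\rho\,e^{-(y+\lambda)}=\rho ,
\end{equation}
and the remaining mass sits at $\lambda$. So all $m_j$ have the same law, with mean $\rho\lambda$.

On interval $j$, let $u(t)$ run linearly from $-h_jm_{j-1}$ to $h_jm_j$. Since $h_{j+1}=-h_j$, the function $u$ is continuous. It satisfies $|u|\leq\lambda$ and $|u'|\leq1$. Integration by parts gives
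\begin{align}
L&\geq\frac12\int_0^\Gamma(h-g)\,u'\,dt\nonumber\\
&=\frac12\big[(h-g)u\big]_0^\Gamma+\sum_{j=1}^dm_j+\frac12\int u\,dg .
\end{align}
The last term is at least $-\lambda J$. Each endpoint contributes zero if $g=h$ there, and at least $-\lambda$ otherwise. Taking expectations yields
\begin{equation}
(d+1+2\lambda)\,\varepsilon\geq\frac{d\lambda}{1+2\lambda}-2k\lambda .
\end{equation}
Choose $1+2\lambda=\sqrt{d/(2k)}$. The right side becomes $\frac d2(1-\sqrt{2k/d})^2$, and the prefactor on the left becomes $d(1+1/\sqrt{2kd})$. This is Eq.~\eqref{eq:accuracy}.

\section{Derivation of Eq.~\eqref{eq:complex}}\label{app:complex}

Consider a network with $k=\lceil d/2\rceil\geq2$ that solves the parity check. We may assume that all $c_i$ are nonzero.

Suppose first that $b\neq0$. By Eqs.~\eqref{eq:F} and \eqref{eq:divisible}, the $2N+1$ real linear equations $x_1=0$ and $\mathrm{Re}\,\ell_{i1}=\mathrm{Im}\,\ell_{i1}=0$ force $q=0$. They therefore have no nonzero solution in $\mathbb R^{d+1}$. Hence $2N\geq d$, and $N\geq k\geq k/2+1$.

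Now let $b=0$. For even $d$, the form $G$ in Eq.~\eqref{eq:divisible} is constant. For odd $d$ it is linear and must involve $x_0$, since it is positive at two opposite vertices. In both cases
\begin{equation}\label{eq:identity}
F=y_1\cdots y_{2k}=\sum_{i=1}^NT_i,\qquad T_i=c_i\prod_j\ell_{ij}\bar\ell_{ij},
\end{equation}
with linearly independent real linear forms $y_a$.

Let $V$ be the space of complex linear forms, and let $W\subseteq V$ be a subspace. Two forms outside $W$ belong to the same \emph{class} if they are proportional modulo $W$. For a product $T$ of linear forms, let $\nu_p(T)$ count its factors in the class $p$. We say that $T$ \emph{matches} $F$ modulo $W$ if $\nu_p(T)=\nu_p(F)$ for all $p$. We first show that \emph{some $T_i$ matches $F$ modulo a subspace of dimension at most $N-1$.} This step follows the method of Refs.~\cite{kayal,saxena}, and we include the argument for completeness.

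We construct independent linear forms $z_1,z_2,\dots$ and polynomials $g_s\in\mathbb C[z_1,\dots,z_s]$ that are monic of positive degree in $z_s$. Write $W_r=\mathrm{span}(z_1,\dots,z_r)$, and let $I_r$ be the ideal generated by $g_1,\dots,g_r$. Complete $z_1,\dots,z_r$ to a basis of $V$ by \emph{free} variables. The quotient by $I_r$ is a polynomial ring in the free variables over $\mathcal A_r=\mathbb C[z_1,\dots,z_r]/(g_1,\dots,g_r)$. A linear form outside $W_r$ is, up to a scalar, monic in a free variable, so it is not a zero divisor modulo $I_r$.

Starting from $I_0=0$, we maintain two properties: $F\notin I_r$, and at least $r$ of the $T_i$ lie in $I_r$. By Eq.~\eqref{eq:identity}, they imply $r\leq N-1$.

Suppose that some $T_i\notin I_r$ has $\nu_p(T_i)>\nu_p(F)$ for a class $p$ modulo $W_r$. Let $z_{r+1}$ represent $p$, and let $g_{r+1}$ be the product of the factors of $T_i$ in this class, scaled to be monic in $z_{r+1}$. Then $T_i\in I_{r+1}$. Write $F=F_1F_2$, where $F_1$ collects the factors in $W_{r+1}$. The image of $F_1$ in $\mathcal A_r[z_{r+1}]$ is nonzero, and its degree is at most $\nu_p(F)$. This is less than the degree of the monic polynomial $g_{r+1}$, so $F_1\notin I_{r+1}$. Since $F_2$ is not a zero divisor modulo $I_{r+1}$, also $F\notin I_{r+1}$. Both properties are preserved.

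The process stops at some $r\leq N-1$. At that point every $T_i\notin I_r$ has $\nu_p(T_i)\leq\nu_p(F)$ for all $p$. Modulo $I_r$, the polynomial $F$ has degree exactly $\sum_p\nu_p(F)$ in the free variables, because its top-degree part is a nonzero element of $\mathcal A_r$ times a nonzero complex polynomial. The corresponding degree of $T_i$ is at most $\sum_p\nu_p(T_i)$. By Eq.~\eqref{eq:identity}, some $T_i\notin I_r$ must have $\sum_p\nu_p(T_i)\geq\sum_p\nu_p(F)$. This $T_i$ matches $F$ modulo $W=W_r$.

We now use the conjugate pairs. The space $U=W+\overline W$ is closed under conjugation and has dimension at most $2(N-1)$. The term $T_i$ still matches $F$ modulo $U$. If a factor $\ell$ of $T_i$ lies outside $U$, then $\ell\equiv\alpha y_a$ modulo $U$ for some $a$ and $\alpha\neq0$. As $y_a$ is real, $\bar\ell\equiv\bar\alpha y_a$ lies in the same class. Every class therefore contains an even number of factors of $T_i$, and hence an even number of the $y_a$.

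Consequently the $2k$ independent forms $y_a$ span at most $k$ dimensions modulo $U$. This gives $k\leq\dim U\leq2(N-1)$, which is the lower bound in Eq.~\eqref{eq:complex}.

\section{Derivation of Eqs.~\eqref{eq:margin}--\eqref{eq:correlation}}\label{app:margin}

For $\vec v_1,\dots,\vec v_{2k}\in\mathbb C^n$, define the symmetric multilinear form
\begin{equation}
B(\vec v_1,\dots,\vec v_{2k})=\E\Big[\chi(\vec x)\prod_{j=1}^{2k}\sum_{a=0}^dv_{j,a}x_a\Big].
\end{equation}
A module with weights $\vec w_j$ has $\E[\chi M]=n^{-k}B(\vec w_1,\bar{\vec w}_1,\dots,\vec w_k,\bar{\vec w}_k)$. Banach's theorem states that a symmetric multilinear form on a finite-dimensional real or complex Hilbert space attains its maximal modulus over unit vectors at equal arguments \cite{banach,hubener}. It thus suffices to maximize the modulus of
\begin{equation}\label{eq:B}
B(\vec v,\dots,\vec v)=(2k)!\,[t^{2k}]\,e^{tv_0}\prod_{a=1}^d\sinh(tv_a)
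\end{equation}
over unit vectors. This polynomial in $\vec v$ has nonnegative coefficients, so we may take all $v_a\geq0$.

For two entries $\alpha,\beta\geq0$, put $\Sigma=\alpha^2+\beta^2$ and $\Pi=2\alpha\beta$. Then
\begin{equation}
\sinh(t\alpha)\sinh(t\beta)=\sum_{m\geq1}\frac{(\Sigma+\Pi)^m-(\Sigma-\Pi)^m}{2\,(2m)!}\,t^{2m}.
\end{equation}
At fixed $\Sigma$, every coefficient increases with $\Pi$. Replacing two of $v_1,\dots,v_d$ by their root mean square therefore preserves the norm and does not decrease Eq.~\eqref{eq:B}. It strictly lowers $\sum_av_a^4$ if the two entries differ. A nonnegative maximizer with the least $\sum_av_a^4$ consequently has $v_1=\dots=v_d=\sqrt{s/d}$ and $v_0=\sqrt{1-s}$ for some $s$. Hence $|\E[\chi M]|\leq\gamma_{d,k}$ for every module. Since $\E\chi=0$, this proves Eq.~\eqref{eq:correlation} and $\gamma(f)\leq\gamma_{d,k}$.

To attain the bound, let $\vec v$ be this maximizer. For each $\vec\xi\in\{\pm1\}^d$ take one module whose weights all equal $(v_0,\xi_1v_1,\dots,\xi_dv_d)$, with coefficient $2^{-d}\chi(\vec\xi)$. With $b=0$,
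\begin{equation}
F(\vec x)=(2k)!\,[t^{2k}]\,e^{tv_0}\prod_{a=1}^d\sinh(tv_ax_a).
\end{equation}
On the vertices, $f=\gamma_{d,k}\chi$, and $\gamma_{d,k}>0$ for $2k\geq d$. For general $\vec x$, $F$ is $x_1\cdots x_d$ times a nonzero polynomial in the $x_a^2$ with nonnegative coefficients. The network therefore solves the continuous task as well. This establishes Eq.~\eqref{eq:margin}.

To evaluate the margin, let
\begin{equation}
p_m(r)=r!\,m^{-r}\,[t^r]\sinh^mt .
\end{equation}
This is the probability that, in $r$ uniform draws from $m$ symbols, every symbol occurs an odd number of times. For odd $d$, only the odd part $\sinh(tv_0)$ of the exponential contributes to Eq.~\eqref{eq:B}. The entry $v_0$ can then be equalized with the others, which gives $\gamma_{d,k}=p_n(2k)$. Expanding $\sinh^nt$ into exponentials gives Eq.~\eqref{eq:odd}. When $2k=n$, the form $B$ is the permanent, and the value $\gamma_{d,k}=n!/n^n$ corresponds to the inequality of Ref.~\cite{carlen}.

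Next we show that $p_m(r)\leq2^{1-m}$. The probability vanishes unless $r\equiv m\pmod 2$. In that case, the set of symbols that occur an odd number of times is one of the $2^{m-1}$ sets $A$ with $m-|A|$ even. It equals $A$ with probability $r!\,m^{-r}[t^r]\sinh^{|A|}t\,\cosh^{m-|A|}t$. Because $\cosh^2t=1+\sinh^2t$, each of these probabilities is at least $p_m(r)$. They sum to one, which proves the claim. In particular, $\gamma_{d,k}\leq2^{-d}$ for odd $d$.

For general $d$, let $s$ be optimal and put $\alpha=\sqrt{(1-s)/n}$ and $\beta=\sqrt{sd/n}$. The Cauchy--Schwarz inequality gives $\alpha+\beta\leq1$, so
\begin{equation}
\gamma_{d,k}=\sum_{r=0}^{2k}\binom{2k}r\alpha^{2k-r}\beta^r\,p_d(r)\leq2^{1-d}.
\end{equation}
Finally, the choice $s=d/n$ shows that $\gamma_{d,k}\geq\E[\chi\,(\sum_{a=0}^dx_a/n)^{2k}]$. As $k\to\infty$, only the vertex $(1,\dots,1)$ contributes, and the right side tends to $2^{-d}$. This proves Eq.~\eqref{eq:sup}.

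\section{Derivation of Eq.~\eqref{eq:tradeoff}}\label{app:tradeoff}

The modules are invariant under a global sign change of $(x_0,\dots,x_d)$, so we may treat $x_0$ as a uniform sign too. For a real linear form $\ell$ of unit norm, $\E e^{t\ell}\leq e^{t^2/2}$. Setting $t=Z/\sqrt2$ and averaging over a standard normal $Z$ gives $\E e^{\ell^2/4}\leq\sqrt2$. For a complex form of unit norm, $|\ell|^2$ is a convex combination of two squares of real unit forms, so $\E e^{|\ell|^2/4}\leq\sqrt2$ by convexity.

The inequality of arithmetic and geometric means gives $nM_i^{1/k}\leq k^{-1}\sum_j|\ell_{ij}|^2$. Using convexity again, we obtain $\E\exp(nM_i^{1/k}/4)\leq\sqrt2$. By Markov's inequality, $M_i$ exceeds $\mu=(4\ln(3N)/n)^k$ on at most a fraction $\sqrt2/(3N)$ of the vertices.

Since $\sqrt2/3<1/2$, there are vertices $\vec x^+$ and $\vec x^-$ with labels $+1$ and $-1$ at which all modules lie in $[0,\mu]$. Then
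\begin{equation}
2\gamma(f)\|\vec c\|_1\leq f(\vec x^+)-f(\vec x^-)\leq\mu\|\vec c\|_1 ,
\end{equation}
which is Eq.~\eqref{eq:tradeoff}.

\end{document}
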